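\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\bpp}{\mathrm{BPP}}
\newcommand{\up}{\mathrm{UP}}
\newcommand{\coup}{\mathrm{coUP}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\card}[1]{\|#1\|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Sparse Complete Sets with Unboundedly Many Queries:\\
The Ogiwara--Watanabe Theorem Is Optimal for\\
Relativizing Proofs if Local Generators Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1991, Ogiwara and Watanabe proved that $\p=\np$ if NP has a sparse hard set
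under reductions that ask a constant number of queries. Homer and Longpr\'e
showed that no relativizing proof extends this to $\omega(\log n)$ queries. We
treat the range between these results. Assuming subexponentially secure local
pseudorandom generators of polynomial stretch, we construct, for every
nondecreasing unbounded function $k$, an oracle relative to which NP has a tally
complete set under $k(n)$-truth-table reductions and yet $\np\not\subseteq\bpp$.
We also prove that some assumption is unavoidable: if $\p=\np$, then the
Ogiwara--Watanabe theorem extends to $O(\log n)$ adaptive queries relative to
every oracle. Thus the number of queries that can be tolerated in all relativized
worlds is constant if such generators exist, and is logarithmic if $\p=\np$.
\end{abstract}

\section{Introduction}

A set is sparse if it has only polynomially many strings of each length. Whether
such a set can be NP-hard is one of the oldest questions in structural complexity
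theory. It goes back to Berman and Hartmanis~\cite{BH77}, and its answer depends
on the reduction allowed. Mahaney~\cite{Mah82} proved that a sparse set that is
NP-hard under many-one reductions gives $\p=\np$. At the other extreme, NP has a
sparse Turing-hard set exactly if it has polynomial-size circuits. This collapses
the polynomial hierarchy~\cite{KL80}, but is not known to give $\p=\np$. Accounts
of the subject can be found in~\cite[Chapter~1]{HO02} and~\cite{GH00}.

In 1991, Ogiwara and Watanabe~\cite{OW91} extended Mahaney's theorem to
truth-table reductions that ask any constant number of queries. Their proof
relativizes. It is natural to ask how fast the number of queries may grow, that
is, for which functions $k$ one can prove the following implication.
\begin{equation}\label{e:imp}
\text{If NP has a sparse hard set under $k(n)$-truth-table reductions, then }
\p=\np.
\end{equation}

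Homer and Longpr\'e~\cite{HL94} obtained two results on this question. For
$k(n)=\omega(\log n)$, they built an oracle relative to which~\eqref{e:imp}
fails. For $k(n)=O(\log n)$, they showed that the hypothesis of~\eqref{e:imp}
puts NP in deterministic time $n^{O(\log n)}$. Much later work has concerned
reductions that ask many queries but combine the answers in a restricted way, for
example disjunctively~\cite{CNS96,AT99,GH00}. For the related notion of membership
comparability, Ben Daniel~\cite{Ben26} recently gave oracle lower bounds, again
above the logarithmic range. To our knowledge, for unbounded $k(n)=O(\log n)$
there has been neither a proof of~\eqref{e:imp} nor an oracle against it.

\emph{We show that if subexponentially secure local pseudorandom generators of
polynomial stretch exist, then for every nondecreasing unbounded $k$, however
slowly growing, implication~\eqref{e:imp} fails relative to an oracle. We show
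also that if $\p=\np$, then~\eqref{e:imp} holds for $k(n)=O(\log n)$ relative to
every oracle.} By the first result, a relativizing proof of~\eqref{e:imp} for even
$\log^* n$ queries would refute a standard cryptographic conjecture. By the
second, an unconditional oracle against~\eqref{e:imp} for $O(\log n)$ queries
would prove $\p\neq\np$. Under a quantitative form of the cryptographic
conjecture, we further show that the exponent $O(\log n)$ of Homer and Longpr\'e
is optimal relative to an oracle. These results concern relativization. They do
not decide the unrelativized implication.

Our method starts from the usual way to make NP easy with the help of a tally set.
One stores the answers to all NP questions in the oracle behind a password, which
the tally set spells out. With $O(\log n)$ queries this cannot work, since a
polynomial-time machine can try every password. We instead encrypt each answer
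with one output bit of a local generator, and let the tally set hold the seed. The
seed is long, but each decryption reads only a few of its bits. Applebaum and
Raykov~\cite{AR16} and Daniely and Vardi~\cite{DV21} use individual outputs of
local generators in a similar way, for weak pseudorandom functions and for
hardness of learning. Our difficulty is that the encrypted answers are about the
oracle itself, including its seeds. We therefore use a separate seed for each
length, large enough to resist a circuit that contains the whole lower part of the
oracle.

For the second result we run a halving algorithm with approximate counting, as
Bshouty et al.~\cite{BCG96} do in exact learning. We have no access to
counterexamples, so we must find questions that eliminate many candidates for the
sparse set \emph{however} the reduction treats them. We also use the census
technique in the manner of Arvind and Tor\'an~\cite{AT99}, and the encoding of
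witnesses by polynomials from Cai, Naik, and Sivakumar~\cite{CNS96} and
Sivakumar~\cite{Siv99}.

It is known that statements about restricted classes of oracles can depend on
unrelativized questions. This happens for generic oracles~\cite{BI87} and for
oracles with small circuits~\cite{AC17}. Here it happens for the existence of any
oracle at all.

\section{Preliminaries}

Strings are binary and logarithms have base two. We write $|x|$ for the length of
a string, $\card{X}$ for the cardinality of a set, and $\chi_L$ for the
characteristic function of $L$. Tuples $\pair{\cdots}$ are coded in a standard
way, so that the length of a tuple is at least its number of components and at
least the length of each component. A set is \emph{sparse} if its number of
strings of length at most $n$ is bounded by a polynomial in $n$. A \emph{tally}
set is a subset of $1^*$, and so is sparse. Complexity classes without a
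superscript are unrelativized.

Let $A$ be an oracle. A \emph{$k(n)$-Turing reduction relative to $A$} from $L$ to
$S$ is a deterministic polynomial-time machine that decides $L$, has unrestricted
access to $A$, and asks at most $k(n)$ queries to $S$ on inputs of length $n$. It
is a \emph{$k(n)$-truth-table reduction} if it writes down all its queries to $S$
before any of them is answered. The set $S$ is \emph{hard} for $\np^A$ under
reductions of a given kind if every set in $\np^A$ has such a reduction, relative
to $A$, to $S$. It is \emph{complete} if in addition $S\in\np^A$. When the bound
is written $O(k(n))$, the constant may depend on the set being reduced.

Let $K(A)$ be the set of triples $\pair{e,x,1^r}$ such that the nondeterministic
oracle machine with code $e$ accepts $x$ within $r$ steps, given oracle $A$. This
set is many-one complete for $\np^A$. Whether $w\in K(A)$ depends only on the
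strings of length at most $|w|$ in $A$.

A map $G:\bits^s\to\bits^m$ is \emph{$\kappa$-local} if for each $j$ there are a
tuple $Q_j$ of at most $\kappa$ input positions and a truth table $g_j$ such that
$G(\sigma)_j=g_j(\sigma|_{Q_j})$ for all $\sigma$. We call $G$
\emph{$\varepsilon$-secure} if every circuit $D$ of size at most
$2^{s^\varepsilon}$ satisfies
\[
\bigl|\Pr[D(G(\sigma))=1]-\Pr[D(z)=1]\bigr|\le 1/m,
\]
where $\sigma\in\bits^s$ and $z\in\bits^m$ are uniform. By averaging, the same
bound holds when $D$ is drawn from a distribution over such circuits. Deleting
output bits preserves locality and security.

\begin{hypothesis}\label{h:weak}
There is an $\varepsilon>0$ with the following property. For every integer
$d\geq1$ there is a constant $\kappa$ such that, for all sufficiently large $s$,
some $\kappa$-local map from $s$ bits to $s^d$ bits is $\varepsilon$-secure.
\end{hypothesis}

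A single generator with slightly superlinear stretch suffices for this. Suppose
that $c,\delta,\tau>0$ are fixed, and that for all large $s$ there is a $c$-local
map from $s$ bits to $\lceil s^{1+\tau}\rceil$ bits against which circuits of size
$2^{s^\delta}$ have advantage at most $2^{-s^\delta}$. A composition of $r$ such
maps is $c^r$-local and has at least $s^{(1+\tau)^r}$ outputs. By the usual hybrid
argument it is $(\delta/2)$-secure for large $s$.

Only our last theorem uses the following stronger hypothesis.

\begin{hypothesis}\label{h:strong}
There are constants $\varepsilon>0$, $0<\gamma\le1$, and $\kappa_0$ such that, for
all sufficiently large $s$ and all integers $\kappa$ with
$\kappa_0\le\kappa\le\log s$, some $\kappa$-local map from $s$ bits to
$\lfloor s^{\gamma\kappa}\rfloor$ bits is $\varepsilon$-secure.
\end{hypothesis}

The standard candidate for both hypotheses is Goldreich's function~\cite{Gol00} on
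a random hypergraph with a suitable predicate; see~\cite{App16,AR16,AL18}. Local
generators of polynomial stretch are also among the assumptions used to construct
indistinguishability obfuscation~\cite{JLS21}. We need only one secure map for
each choice of parameters, and it need not be efficiently constructible. So
attacks on particular expanders, such as those of~\cite{OST22}, do not refute
either hypothesis.

Finally, we will use Stockmeyer's approximate counting theorem~\cite{Sto85}. Fix a
polynomial-time decidable, polynomially balanced relation, and let $N(x)$ be the
number of strings related to $x$. There is a polynomial-time algorithm with a
$\Sigma_2^p$ oracle that, given $x$ and $1^b$, outputs a rational number between
$N(x)$ and $(1+1/b)N(x)$. If $\p=\np$, the oracle is not needed.

\section{The Relativized Threshold for Sparse Hard Sets}

Our first theorem refutes~\eqref{e:imp} in a strong form. The hard set is tally,
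it is complete, and even randomized algorithms fail to decide NP.

\begin{theorem}\label{t:oracle}
Assume Hypothesis~\ref{h:weak}, and let $k:\mathbb N\to\mathbb N$ be nondecreasing
and unbounded. There are an oracle $A$ and a tally set $T\in\up^A\cap\coup^A$ such
that $T$ is complete for $\np^A$ under $k(n)$-truth-table reductions and
$\np^A\not\subseteq\bpp^A$.
\end{theorem}

The second theorem goes in the opposite direction, and allows adaptive queries.

\begin{theorem}\label{t:converse}
Assume $\p=\np$. For every oracle $A$, if some sparse set is hard for $\np^A$
under $O(\log n)$-Turing reductions, then $\p^A=\np^A$.
\end{theorem}

Taking contrapositives, we obtain the two barriers mentioned in the introduction.

\begin{corollary}
Let $k(n)=O(\log n)$ be nondecreasing and unbounded. If~\eqref{e:imp} holds
relative to every oracle, then Hypothesis~\ref{h:weak} is false. If~\eqref{e:imp}
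fails relative to some oracle, then $\p\neq\np$.
\end{corollary}

The theorems rest on four lemmas, which we state first. Lemma~\ref{l:code} shows
that oracles of a certain form have tally complete sets, and Lemma~\ref{l:hide}
extends such an oracle so as to defeat one machine. These give
Theorem~\ref{t:oracle}. Lemma~\ref{l:list} turns a sparse hard set into short
lists of possible answers, and Lemma~\ref{l:witness} turns those lists into
witnesses. These give Theorem~\ref{t:converse}.

We begin with the form of our oracles. Let $\varepsilon$ be the constant of the
hypothesis in use, and put $a=\lceil 2/\varepsilon\rceil$. For $N\geq1$, an
\emph{$N$-card} is a pair $(Q,g)$, where $Q$ is a tuple of at most $\log N$
positions from $\{1,\ldots,N^a\}$ and $g$ is a truth table with one input for each
position. Its \emph{width} is the number of positions, and its \emph{value} on
$\sigma\in\bits^{N^a}$ is $g(\sigma|_Q)$. We code $N$-cards as strings whose
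length is bounded by a fixed polynomial in $N$.

An oracle will be a union of \emph{levels} $N=1,2,\ldots$. Level $N$ holds the
following information.
\begin{enumerate}
\item It holds one $N$-card for each $w\in\bits^N$. The string $0\pair{w,1^i,b}$
is in the oracle exactly if the code of this card has an $i$th bit and that bit
is~$b$.
\item It holds at most one \emph{secret}. This is a string $1y\sigma$ with $|y|=N$
and $|\sigma|=N^a$.
\end{enumerate}
No string belongs to two levels, and all strings of level $N$ are longer than $N$.
Consequently, \emph{the restriction of $K(A)$ to length $N$ is determined by the
levels below $N$}.

Level $N$ is \emph{valid} if it has a secret $1y\sigma$ and, for each
$w\in\bits^N$, the card of $w$ has value $\chi_{K(A)}(w)$ on $\sigma$. Once the
lower levels are fixed, we can always make level $N$ valid by choosing $y$ and
$\sigma$ to be all zeros and using cards of width zero. We call this the
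\emph{plain} choice.

\begin{lemma}\label{l:code}
Suppose that every level of $A$ is valid. There are a tally set
$T\in\up^A\cap\coup^A$ and a truth-table reduction relative to $A$ from $K(A)$ to
$T$ whose number of queries to $T$ on input $w$ is the width of the card of $w$.
\end{lemma}

\begin{lemma}\label{l:hide}
Let $M$ be a probabilistic oracle machine. The following holds for all
sufficiently large $n$. Let $\kappa\le\log n$ and $n\le t\le n^{\log n}$ be
integers. Suppose that for each $N$ with $n\le N\le t$ there is an
$\varepsilon$-secure $\kappa$-local map $G_N$ from $N^a$ bits to $t^4$ bits. Then
any valid levels $1,\ldots,n-1$ can be extended by valid levels $n,\ldots,t$, with
cards of width at most $\kappa$, so that the following holds for every choice of
the remaining levels. On input $1^n$, the machine $M$ queries the secret of level
$n$ during its first $t$ steps with probability at most $3/t$.
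\end{lemma}

Call a set $L$ \emph{enumerable relative to $A$} if some deterministic
polynomial-time algorithm with oracle $A$ maps each tuple $\pair{x_1,\ldots,x_r}$
to a list of vectors that includes $(\chi_L(x_1),\ldots,\chi_L(x_r))$. The list
has polynomial length, since the algorithm has to print it.

\begin{lemma}\label{l:list}
Assume $\p=\np$. If some sparse set is hard for $\np^A$ under $O(\log n)$-Turing
reductions, then every set in $\np^A$ is enumerable relative to $A$.
\end{lemma}

\begin{lemma}\label{l:witness}
Assume $\p=\np$. If every set in $\np^A$ is enumerable relative to $A$, then
$\p^A=\np^A$.
\end{lemma}

The proofs of the four lemmas come next.

\begin{proof}[Proof of Lemma~\ref{l:code}]
Let $1y_N\sigma_N$ be the secret of level $N$, and let $\pi$ be the Cantor pairing
function on integers. Define
\[
T=\{1^{\pi(N,i)} : N\geq 1,\ 1\le i\le N^a,\ \text{and the $i$th bit of $\sigma_N$
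is 1}\}.
\]
A nondeterministic machine can guess the secret of level $N$ and check it with one
query to $A$. Exactly one guess succeeds, and so $T\in\up^A\cap\coup^A$.

The empty string is not in $K(A)$ and is rejected. On input $w$ of length
$N\geq1$, the reduction reads the card $(Q,g)$ of $w$ from $A$. It queries
$1^{\pi(N,i)}$ for each position $i$ in $Q$, and applies $g$ to the answers. The
result is $g(\sigma_N|_Q)$, which equals $\chi_{K(A)}(w)$ by validity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hide}]
Put $m=t^4$. Throughout, $M$ runs on input $1^n$ and is stopped after $t$ steps.
It therefore cannot query any string of a level above $t$. We write
$(Q_{N,j},g_{N,j})$ for the description of the $j$th output of $G_N$. For a truth
table $g$ and a bit $b$, the table $g\oplus b$ is $g$ if $b=0$ and is the negation
of $g$ if $b=1$.

For $n\le N\le t$, a \emph{blank} level $N$ is chosen at random as follows. It has
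no secret. Independently for each $w\in\bits^N$, we draw a uniform index
$j\in\{1,\ldots,m\}$ and a uniform bit $b$, and give $w$ the card
$(Q_{N,j},\,g_{N,j}\oplus b)$. Blank levels need not be valid. Their distribution
does not depend on any other level.

We fix the levels $n,\ldots,t$ in increasing order. When the levels below $N$ have
been fixed, \emph{experiment $N$} runs $M$ with those levels and with independent
blank levels $N,\ldots,t$. Let $p_N$ be the probability that in this experiment
$M$ queries the secret of one of the levels $n,\ldots,N-1$. Then $p_n=0$. We will
choose a valid level $N$ such that
\begin{equation}\label{e:step}
p_{N+1}\le p_N+\frac{t}{2^N}+\frac{t^2}{m}+\frac1m .
\end{equation}
For large $n$ we have $t^3\le2^n$, so each level adds at most $3/t^2$. There are
at most $t$ levels to fix. Hence $p_{t+1}\le3/t$, which proves the lemma.

Suppose, then, that the levels below $N$ are fixed. They determine the restriction
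of $\chi_{K(A)}$ to $\bits^N$, which we call $\chi$. We choose level $N$ in four
steps.

\smallskip\noindent\emph{Choosing the location of the secret.}
Say that a query \emph{touches} $y\in\bits^N$ if it has the form $1y\sigma$ with
$|\sigma|=N^a$. Each query touches at most one $y$. So we can fix a $y$ that is
touched in experiment $N$ with probability at most $t/2^N$. Let $\mathcal E$ be
the event that $M$ touches this $y$ or queries the secret of one of the levels
$n,\ldots,N-1$. In experiment $N$,
\[
\Pr[\mathcal E]\le p_N+t/2^N .
\]

\smallskip\noindent\emph{Encrypting with a random pad.}
For $z\in\bits^m$ and $h:\bits^N\to\{1,\ldots,m\}$, let $X(z,h)$ be the experiment
obtained from experiment $N$ by giving each $w\in\bits^N$ the card
\begin{equation}\label{e:card}
\bigl(Q_{N,h(w)},\ g_{N,h(w)}\oplus z_{h(w)}\oplus\chi(w)\bigr).
\end{equation}
Level $N$ still has no secret, and the higher levels are still blank.

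Let $z$ and $h$ be independent and uniform, and reveal the card of $w$ only when
$M$ first asks about it. The index $h(w)$ is then a fresh uniform index. If it
differs from all indices revealed so far at level $N$, then
$z_{h(w)}\oplus\chi(w)$ is a fresh uniform bit, exactly as in a blank level. We
can thus couple $X(z,h)$ with experiment $N$ so that the two runs agree until an
index repeats. At most $t$ cards are revealed, so a repetition has probability at
most $t^2/m$. Write $f(z)$ for the probability of $\mathcal E$ in $X(z,h)$ when
$z$ is fixed and $h$ is uniform. We have shown that
\[
\E_z[f(z)]\le p_N+t/2^N+t^2/m .
\]

\smallskip\noindent\emph{Replacing the pad by a pseudorandom one.}
Consider the following random circuit $D$ with input $z$. It simulates $M$ in
$X(z,h)$ and outputs 1 if $\mathcal E$ occurs. It contains tables of all cards and
secrets of the levels below $N$, a table of $\chi$, the string $y$, and the
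descriptions of $G_N,\ldots,G_t$. It also contains random coins for $M$ and, for
each of the levels $N,\ldots,t$, a random sequence of $t$ indices and $t$ bits. It
uses these sequences to generate $h$ and the blank cards as they are first needed,
and it remembers the cards already generated. Thus $\Pr[D(z)=1]=f(z)$.

The tables have $2^Nt^{O(1)}$ bits, and the other data have $t^{O(1)}$ bits.
Simulating $t$ steps with table lookups therefore takes $2^Nt^c$ gates, where $c$
depends only on $M$ and $a$. Since $t\le n^{\log n}$ and $N\geq n$, for large $n$
the size of $D$ is at most
\[
2^{2N}\le 2^{N^2}\le 2^{(N^a)^\varepsilon}.
\]
The security of $G_N$ gives $\E_\sigma[f(G_N(\sigma))]\le\E_z[f(z)]+1/m$. By
averaging, we can fix a seed $\sigma$ and a function $h$ such that the probability
of $\mathcal E$ in $X(G_N(\sigma),h)$ is at most the right side of~\eqref{e:step}.

\smallskip\noindent\emph{Inserting the secret.}
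Let level $N$ consist of the cards~\eqref{e:card} for this $h$ and for
$z=G_N(\sigma)$, together with the secret $1y\sigma$. On $\sigma$, the card of $w$
has value
\[
G_N(\sigma)_{h(w)}\oplus z_{h(w)}\oplus\chi(w)=\chi(w).
\]
So the level is valid, and its cards have width at most $\kappa$.

Experiment $N+1$ differs from $X(G_N(\sigma),h)$ only in that the oracle contains
$1y\sigma$. A query to this string touches $y$. The two runs therefore agree until
$\mathcal E$ occurs, and $\mathcal E$ has the same probability in both. A query to
the secret of any of the levels $n,\ldots,N$ causes $\mathcal E$. This
proves~\eqref{e:step}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:list}]
Let $S$ be the sparse hard set, and let $L\in\np^A$. Consider an input
$\pair{x_1,\ldots,x_r}$ of length $n$, and let $v^*\in\bits^r$ be its vector of
answers. We may assume that $n$ is large, since on short inputs we can list all
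vectors.

By padding with zeros, regard $\bits^r$ as a subset of the field with $2^n$
elements. An irreducible polynomial defining this field can be found in polynomial
time, as $\p=\np$. To each polynomial $p$ of degree less than $2n$ over the field,
associate the function $h$ that maps $v$ to the first bit of $p(v)$. We call these
functions \emph{tests}, and describe a test by its coefficients and the
irreducible polynomial. The values of a random test at any $2n$ distinct points
are independent unbiased bits.

Let $L'$ be the set of all $\pair{x_1,\ldots,x_r,j,h}$ for which some
$v\in\bits^r$ has exactly $j$ ones, satisfies $h(v)=1$, and satisfies $x_i\in L$
whenever $v_i=1$. Then $L'\in\np^A$. If $j$ is the number of ones in $v^*$, then
$v^*$ is the only vector that meets the first and third conditions. For that $j$
we therefore have
\begin{equation}\label{e:census}
\chi_{L'}(\pair{x_1,\ldots,x_r,j,h})=h(v^*)\qquad\text{for every test $h$.}
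\end{equation}

Fix a reduction from $L'$ to $S$, clocked so that it obeys its bounds whatever
answers it receives from $S$. On the instances in~\eqref{e:census} it asks at most
$k=O(\log n)$ queries to $S$, each of length at most $\ell=n^{O(1)}$. Let
$s=n^{O(1)}$ bound the size of $S^*=\{u\in S:|u|\le\ell\}$. We take $k$, $\ell$,
and $s$ to be easily computable from $n$.

By a \emph{tree} we mean a decision tree of depth at most $k$ whose internal nodes
ask whether given strings of length at most $\ell$ belong to a set, and whose
leaves are labeled 0 or 1. Trees have descriptions of polynomial length. Given $j$
and $h$, we can follow the reduction on all sequences of answers from $S$. In
polynomial time with oracle $A$, this produces a tree $\tau_{j,h}$ such that
$\tau_{j,h}(S^*)$ is the left side of~\eqref{e:census}.

A \emph{candidate} is a pair $(v,R)$, where $v\in\bits^r$ and $R$ is a set of at
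most $s$ strings of length at most $\ell$. Each candidate is given a unique code
of polynomial length. Put $\Delta=128\,n\,4^k$, which is polynomially bounded.

\medskip\noindent\textbf{Claim.} \emph{For every nonempty set $X$ of candidates,
at least one of the following holds.}
\begin{enumerate}
\item[(a)] \emph{Some vector is the first component of at least $\card X/\Delta$
members of $X$.}
\item[(b)] \emph{There is a test $h$ such that, for every tree $\tau$, at least
$\card X/4$ members $(v,R)$ of $X$ satisfy $\tau(R)\neq h(v)$.}
\end{enumerate}

To prove the claim, suppose that (a) fails, and let $(v,R)$ be uniform in $X$.
Call a string $u$ \emph{heavy} if $\Pr[u\in R]\geq2^{-k-3}$. Since $\card R\le s$,
there are at most $s2^{k+3}$ heavy strings. A \emph{term} is a conjunction of at
most $k$ conditions of the form $u\in R$ or $u\notin R$, with $u$ heavy. For large
$n$, the number of terms is at most
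\[
(s2^{k+4}+1)^k=2^{O(\log^2n)}<4^n .
\]
For a term $C$, viewed as a 0/1-valued function, and a test $h$, put
\[
Y_C(h)=\E\bigl[C(R)(-1)^{h(v)}\bigr]=\sum_{v'\in\bits^r}\alpha_{v'}(-1)^{h(v')},
\qquad\text{where }\alpha_{v'}=\Pr[v=v'\text{ and }C(R)=1].
\]
The numbers $\alpha_{v'}$ are less than $1/\Delta$ and sum to at most 1. Hence
$\sum\alpha_{v'}^2\le1/\Delta$.

Now let $h$ be random. By $2n$-wise independence, the $2n$th moment of $Y_C(h)$ is
the same as for fully independent signs. Khintchine's inequality bounds that
moment by $(2n-1)!!\,(\sum\alpha_{v'}^2)^n\le(2n/\Delta)^n$. By Markov's
inequality,
\[
\Pr_h\bigl[\,|Y_C(h)|\geq2^{-k-2}\bigr]
\le\left(\frac{2n\cdot16\cdot4^k}{\Delta}\right)^{\!n}=4^{-n}.
\]
So we can fix a test $h$ with $|Y_C(h)|<2^{-k-2}$ for every term $C$.

Let $\tau$ be any tree. Form $\tau'$ by replacing each node that asks about a
nonheavy string with the subtree for the answer ``no.'' The tree $\tau$ has fewer
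than $2^k$ internal nodes, so $\Pr[\tau(R)\neq\tau'(R)]\le2^k2^{-k-3}=1/8$. The
leaves of $\tau'$ partition the candidates according to at most $2^k$ terms.
Therefore
\[
\bigl|\E[(-1)^{\tau'(R)+h(v)}]\bigr|\le2^k2^{-k-2}=1/4,
\]
and $\Pr[\tau'(R)\neq h(v)]\geq3/8$. It follows that
$\Pr[\tau(R)\neq h(v)]\geq1/4$. This is (b), and the claim is proved.

\medskip
We now give the enumeration algorithm. It performs the following procedure once
for each $j\in\{0,\ldots,r\}$. The procedure keeps a \emph{record} $\rho$, which
is initially empty. Each entry is either a vector or a pair $(h,\tau)$ consisting
of a test and a tree. A candidate $(v,R)$ \emph{survives} $\rho$ if $v$ is not an
entry of $\rho$ and $\tau(R)=h(v)$ for every entry $(h,\tau)$. Let $X(\rho)$ be
the set of survivors.

Survival can be tested in polynomial time \emph{without the oracle}, because the
trees are written out in the record. By Stockmeyer's theorem and $\p=\np$, there
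is a polynomial-time computable function $\Phi$, with the parameters above as
additional inputs, such that
\[
\card{X(\rho)}\le\Phi(\rho)\le\Bigl(1+\frac1{2\Delta}\Bigr)\card{X(\rho)} .
\]
Call a vector \emph{good} if appending it to $\rho$ makes $\Phi$ at most
$(1-\frac1{2\Delta})\Phi(\rho)$. Call a test $h$ \emph{good} if, for every tree
$\tau$, appending $(h,\tau)$ does so. Since $\Delta\geq4$ and
\[
\Bigl(1+\frac1{2\Delta}\Bigr)\Bigl(1-\frac1\Delta\Bigr)\le1-\frac1{2\Delta},
\]
the claim shows that a good vector or a good test exists whenever $\Phi(\rho)>0$.
Finding one is an unrelativized search problem with a coNP condition on solutions.
It can be solved in polynomial time because $\p=\np$.

While $\Phi(\rho)>0$, the procedure finds a good vector or a good test. If it
finds a vector, it prints the vector and appends it to $\rho$. If it finds a test
$h$, it uses $A$ to compute $\tau_{j,h}$ and appends $(h,\tau_{j,h})$ to $\rho$.

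Initially $\Phi\le2^{n^{O(1)}}$, and every nonzero value of $\Phi$ is at least 1.
So the procedure stops after $\Delta n^{O(1)}$ rounds, and it runs in polynomial
time. When $j$ is the number of ones in $v^*$, equation~\eqref{e:census} shows
that the candidate $(v^*,S^*)$ satisfies every entry $(h,\tau_{j,h})$. No
candidate survives the final record, so $v^*$ must have been printed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:witness}]
Fix a set in $\np^A$ and an input $x$. Let $W\subseteq\bits^n$ be the set of
witnesses for $x$, where $n\geq|x|$ is given by a polynomial in $|x|$. Membership
in $W$ can be tested in polynomial time with oracle $A$. We will test polynomially
many strings, and show that one of them is in $W$ if $W$ is nonempty. We may again
assume that $n$ is large.

Choose a prime $q$ with $12n^3\le q\le24n^3$. Read each $y\in\bits^n$ as the
coefficient vector of a polynomial over $\F_q$ of degree less than $n$, and let
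$\Gamma(y)\subseteq\F_q^2$ be the graph of that polynomial. Each graph has $q$
points, and the graphs of distinct strings share fewer than $n$ points.

We need a form of the Johnson bound. Let $U\subseteq\F_q^2$ and $J\geq1$ satisfy
$J^2\geq2n\card U$. Then at most $2\card U/J$ strings $y$ have
$\card{\Gamma(y)\cap U}\geq J$. Indeed, suppose that there are
$r=\lfloor2\card U/J\rfloor+1$ such strings. Since $r-1\le J/n$,
inclusion--exclusion gives
\[
\card U\geq rJ-\binom r2n\geq rJ/2>\card U,
\]
a contradiction. The condition on $y$ does not involve $A$. As $\p=\np$, all
strings that meet it can therefore be listed in polynomial time by prefix search.
We refer to this as \emph{decoding $U$ with agreement $J$}.

The algorithm has $8n^3$ rounds. In round $i$ it constructs a set
$H_i\subseteq\F_q^2$ of at most $4n^2$ points, disjoint from $H_1,\ldots,H_{i-1}$.
At most $32n^5$ points are used in all. Define
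\[
W_i=\{y\in W:\Gamma(y)\text{ meets each of }H_1,\ldots,H_{i-1}\},
\qquad B_i=\bigcup_{y\in W_i}\Gamma(y).
\]
Given $x$, $q$, and $H_1,\ldots,H_{i-1}$, the question whether a point lies in
$B_i$ is an instance of one fixed set in $\np^A$. Round $i$ begins by applying the
enumerator for that set to all $q^2$ of these instances. The result is a list of
subsets of $\F_q^2$ that includes $B_i$. The input to the enumerator has length
bounded by a fixed polynomial in $n$, so for large $n$ the list has at most $2^n$
members. Call a member \emph{small} if it has at most $q^2/(2n)$ points, and
\emph{large} otherwise.

The algorithm decodes each small member with agreement $q$, and tests the
resulting strings for membership in $W$.

It then chooses $H_i$ to meet every large member. After $H_1,\ldots,H_{i-1}$ are
removed, a large member still has at least $q^2/(2n)-32n^5\geq q^2/(4n)$ points.
By averaging, as long as some large members have not been met, some unused point
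lies in at least a $1/(4n)$ fraction of them. The algorithm adds such a point to
$H_i$ and repeats. At most $4n^2$ points are needed, because
\[
2^n\Bigl(1-\frac1{4n}\Bigr)^{4n^2}\le2^ne^{-n}<1 .
\]

After the last round, the algorithm decodes $U=\bigcup_iH_i$ with agreement
$J=8n^3$, and tests the resulting strings. This is permitted, since
$J^2=2n\cdot32n^5\geq2n\card U$. It accepts exactly if some tested string is in
$W$. The whole computation takes polynomial time.

Suppose that $W=W_1$ is nonempty. Consider a round $i$ in which $W_i$ is nonempty.
If $B_i$ is small, then decoding it finds every member of $W_i$, and the algorithm
accepts. If $B_i$ is large, then $H_i$ meets $B_i$, and so $W_{i+1}$ is nonempty.
Thus either the algorithm finds a witness in some round, or there is a $y\in W$
whose graph meets all $8n^3$ of the disjoint sets $H_i$. In the latter case the
final decoding finds $y$.
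\end{proof}

With the lemmas in hand, the two theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
Enumerate the pairs $(M,d)$ in which $M$ is a probabilistic oracle machine and
$d\geq1$ is an integer. We devote one stage to each pair. At the start of a stage,
finitely many initial levels have been fixed, and all of them are valid.

At the stage for $(M,d)$, let $\kappa$ be the locality that
Hypothesis~\ref{h:weak} provides for the exponent $4d$. Choose an $n\geq5$ that
lies above all levels fixed so far, is large enough for Lemma~\ref{l:hide} and for
this instance of the hypothesis, and satisfies
\[
d\le\log n,\qquad\kappa\le\log n,\qquad\kappa\le k(\lfloor\log n\rfloor).
\]
Put $t=n^d$. For each $N\geq n$ the hypothesis gives an $\varepsilon$-secure
$\kappa$-local map from $N^a$ bits to $N^{4ad}\geq t^4$ bits, which we truncate to
$t^4$ bits. Make the plain choice for all unfixed levels below $n$, and then fix
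levels $n,\ldots,t$ by Lemma~\ref{l:hide}.

Let $A$ be the resulting oracle. All its levels are valid, so Lemma~\ref{l:code}
gives a tally set $T\in\up^A\cap\coup^A$. Let $L\in\np^A$, and let $\varphi$ be a
many-one reduction from $L$ to $K(A)$. For all but finitely many $x$ we have
$|\varphi(x)|\le2^{|x|}$. If the card of $\varphi(x)$ is in a plain level, no query
to $T$ is needed. Otherwise it was fixed at a stage with parameters $n$ and
$\kappa$, where $n\le|\varphi(x)|\le2^{|x|}$. The number of queries is then at most
\[
\kappa\le k(\lfloor\log n\rfloor)\le k(|x|).
\]
The finitely many remaining inputs are handled by a table. So $T$ is complete for
$\np^A$ under $k(n)$-truth-table reductions.

Finally, the set
\[
\mathit{Pre}=\{\pair{1^n,u}:u\text{ is a prefix of the secret of level }n\}
\]
is in $\np^A$. Suppose that it is in $\bpp^A$. By error reduction and prefix
search, there are then $M$ and $d$ such that, for every $n\geq2$, the machine $M$
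on input $1^n$ finds and queries the secret of level $n$ within $n^d$ steps with
probability at least $2/3$. At the stage for $(M,d)$ we made this probability at
most $3/n^d<2/3$. Hence $\np^A\not\subseteq\bpp^A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
By Lemma~\ref{l:list}, every set in $\np^A$ is enumerable relative to $A$. By
Lemma~\ref{l:witness}, $\p^A=\np^A$.
\end{proof}

Lemma~\ref{l:hide} allows superpolynomial running times, so it also gives a
quantitative lower bound. For $k(n)=\lfloor\log n\rfloor$, the next theorem matches
the $n^{O(\log n)}$ upper bound of Homer and Longpr\'e~\cite{HL94} up to the
constant in the exponent.

\begin{theorem}\label{t:time}
Assume Hypothesis~\ref{h:strong}. Let $k:\mathbb N\to\mathbb N$ be nondecreasing
and unbounded, with $k(n)\le\log n$ for large $n$ and $k(n^2)=O(k(n))$. There are
an oracle $A$ and a constant $\beta>0$ such that some tally set is complete for
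$\np^A$ under $O(k(n))$-truth-table reductions, and
$K(A)\notin\mathrm{BPTIME}^A(n^{\beta k(n)})$.
\end{theorem}

\begin{proof}
Build $A$ in stages as before, now giving each probabilistic oracle machine
infinitely many stages. At each stage choose a sufficiently large $n$, and put
\[
\kappa=k(n),\qquad t=\lfloor n^{\gamma k(n)/4}\rfloor .
\]
Then $\kappa_0\le\kappa\le\log n$ and $n\le t\le n^{\log n}$. For $N\geq n$ we have
$\lfloor(N^a)^{\gamma\kappa}\rfloor\geq t^4$. So Hypothesis~\ref{h:strong} supplies
the maps that Lemma~\ref{l:hide} requires.

The card of each $w$ has width at most $k(|w|)$. For each constant $c$ we have
$k(n^c)=O(k(n))$, so Lemma~\ref{l:code} gives the required complete set.

Suppose that $K(A)\in\mathrm{BPTIME}^A(n^{\beta k(n)})$. Prefix search for the
secret of level $n$, with error reduction, uses polynomially many calls to this
algorithm. The calls are on strings of length at most $n^c$, for a constant $c$
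that does not depend on $\beta$. So for large $n$ the secret is found and queried,
with probability at least $2/3$, within
\[
n^{O(1)}\cdot n^{c\beta k(n^c)}\le n^{O(1)+c'\beta k(n)}
\]
steps, where $c'$ does not depend on $\beta$. Take $\beta=\gamma/(8c')$. Since $k$
is unbounded, this time is at most $\lfloor n^{\gamma k(n)/4}\rfloor$ for all large
$n$. That contradicts Lemma~\ref{l:hide} at every sufficiently late stage devoted
to the search machine.
\end{proof}

\section{Conclusions}

If subexponentially secure local generators of polynomial stretch exist, then the
constant bound in the Ogiwara--Watanabe theorem cannot be relaxed by any
relativizing proof, even for tally complete sets. If $\p=\np$, the bound can be
raised to $O(\log n)$ in every relativized world, and the oracle of Homer and
Longpr\'e shows that it can go no higher. In particular, an oracle for the range
between the two classical results cannot be obtained without separating P from NP.

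Three questions remain. The first is whether the hypothesis of
Theorem~\ref{t:oracle} can be weakened to polynomial security, to the existence of
general one-way functions, or even to $\p\neq\np$. Our proof needs subexponential
security because its distinguisher contains an exponentially large part of the
oracle. The second is whether the barrier extends to algebrizing
proofs~\cite{AW09}. The third is whether a nonrelativizing argument can
establish~\eqref{e:imp} for some unbounded number of queries.

\end{document}
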